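\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathrsfs,booktabs,longtable,array}
\usepackage[colorlinks]{hyperref}
\newcolumntype{C}{>{$}c<{$}}
\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}\newcommand{\LL}{\mathbb L}
\newcommand{\of}{\mathcal O}\newcommand{\mU}{\mathcal U}\newcommand{\mQ}{\mathcal Q}
\newcommand{\mR}{\mathcal R}\newcommand{\mA}{\mathcal A}\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}\newcommand{\mF}{\mathcal F}\newcommand{\mZ}{\mathscr Z}
\newcommand{\mK}{\mathscr K}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Db}{D^b}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Fano fourfolds of K3 type, by adjunction}
\author{Claude}
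\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardara, Fatighenti, Manivel and Tanturri found $64$ families of Fano fourfolds of K3 type inside products of flag manifolds, and traced the K3 structure of $60$ of them to cubic fourfolds, Gushel--Mukai fourfolds or K3 surfaces. We give a short proof of this result which needs no computer and recovers all their tabulated invariants. Two adjunction arguments account for the $60$ families. We also identify the K3 structure of the other four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano fourfold is \emph{of K3 type}, or FK3, if $h^{3,1}=1$. Following work of Iliev--Manivel \cite{IM} and Fatighenti--Mongardi \cite{FM}, the paper \cite{BFMT} exhibited $64$ families of such fourfolds and explained where their K3 structures come from. Its proof has two layers. The Hodge numbers are computed by machine, from Koszul and conormal complexes and the Borel--Weil--Bott theorem. The families are then examined one at a time, and the less obvious K3 surfaces are recognized through Eagon--Northcott resolutions and Hilbert polynomials. The later study \cite{FTT} proceeds in the same way.

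We remove the first layer and replace the second by two arguments.

\begin{itemize}
\item For the families of cubic or Gushel--Mukai origin, dropping one equation typically leaves the blow up of a fivefold along a surface. The canonical class tells us what the dropped equation is, and a dimension count shows that it defines a smooth fourfold downstairs (Lemma \ref{strict}).
\item For the families of K3 origin, the equations are linear in one projective factor. Transposing this linear system presents the center of a blow up as a \emph{linear section of a scroll}. Adjunction and Kawamata--Viehweg vanishing then show that the center is a K3 surface blown up at some points (Proposition \ref{K3}).
\end{itemize}

Each family needs only one contraction, all its invariants follow from that contraction, and most families take up one line of a table. Transposition also handles the two families which are not blow ups at all.

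Most of the contractions we use were found in \cite{BFMT}. Half-anticanonical divisors in blow ups of $\PP^5$ occur in \cite{KuzPic} and in the treatment of C--7 in \cite{BFMT}. The canonical curve of Proposition \ref{K3} is obtained in \cite[\S3.5]{BFMT} from a dual resolution. Transposition is a form of the Cayley trick, developed for Chow groups and derived categories in \cite{Jiang,JL}. Our contribution is to show that these elementary tools suffice for the whole list, Hodge numbers included. The octic K3 surface attached to R--61 appears to be new.

Section \ref{results} states the theorem and Section \ref{prelim} contains the tools. Sections \ref{cubic}--\ref{rogue} treat the four groups of families. The appendices contain the consequences for derived categories and the list itself.

\section{Context and results}\label{results}

\subsection{The 64 families}
We write $\mZ(G,\mF)$ for the zero locus of a general section of a vector bundle $\mF$ on $G$. The families are numbered as in \cite{BFMT}, and we often omit the prefixes C, GM, K3, R.

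\begin{thm}\label{main}
Let $X=\mZ(G,\mF)$, where $(G,\mF)$ is one of the $64$ pairs in Table \ref{list}.
\begin{enumerate}
\item $X$ is a smooth connected Fano fourfold with $h^{3,1}=1$, and has the invariants given in that table. Moreover $h^{2,1}$ equals $1$ for families $2,11$, equals $2$ for $37,63$, equals $5$ for $36,64$, and vanishes otherwise. No two families are deformation equivalent.
\item In the $17$ families C--1 to C--17, $X$ is obtained from a cubic fourfold by one or two blow ups. The cubic is smooth, except for one node in $6,13,16$. Each center is the node, a line, a smooth plane cubic or a smooth rational surface.
\item In the $6$ families GM--18 to GM--23, $X$ is the blow up of a smooth Gushel--Mukai fourfold along a smooth rational surface.
\item In the $37$ families K3--24 to K3--60, and in R--63 and R--64, $X$ is the blow up of a Fano fourfold with $h^{3,1}=0$ along a surface birational to a K3 surface. This center is smooth, except at two points in K3--35.
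\item In R--61, the rational Hodge structure $H^4(X)$ is the sum of $H^2(T)(-1)$ and two Tate classes, where $T$ is an octic K3 surface blown up at three points. In R--62, $X$ is birational to a smooth cubic fourfold containing a plane, and has the rational Hodge structures of the blow up of this cubic along a line.
\item $X$ is rational in families $6,7,9,13,15,16,19,22,23,61,63$, and in families $24$ to $60$ other than $26$ and $36$.
\end{enumerate}
\end{thm}

The main result of \cite{BFMT} is announced in its abstract and \S2.4 rather than in a numbered statement. Theorem \ref{main} consists of that result, the invariants and the rationality of the families marked as rational there, together with the additional part (5). The four groups record which contraction is exhibited, and we do not claim that other contractions are absent. Nor do we revisit the remaining projections described in \cite{BFMT}, or the computer census of $634$ families from which the list was selected.

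Three entries of \cite{BFMT} need correcting. For K3--37 one has $h^{2,2}=22$, not $33$. For C--10 one has $-\chi(T_X)=36$, as in the text of \cite{BFMT} but not its table. In K3--57 the center is a minimal K3 surface.

\subsection{Classical input}\label{input}
Apart from general theorems, we use the following facts. All the varieties in (a)--(c) are smooth of Picard rank one.
\begin{enumerate}
\item[(a)] A cubic fourfold $X_3$ and a Gushel--Mukai fourfold $X_{10}$ have $b_3=0$ and $h^{3,1}=1$. The triple $(h^{2,2},h^0(-K),K^4)$ is $(21,55,243)$ and $(22,39,160)$ respectively; see \cite{DIM} for $X_{10}$.
\item[(b)] The del Pezzo fourfolds $M_4\subset\PP^6$, $M_5\subset\Gr(2,5)$ and the Mukai fourfolds $X_{12},X_{14},X_{16},X_{18}$ of index two have only $(p,p)$ cohomology, with $b_4=8,2,12,8,4,2$ respectively. See \cite{Reid}, \cite[\S6]{KuzHyp}, \cite[\S10]{KuzGr}, and \cite{Mukai} for their models as zero loci.
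\item[(c)] The del Pezzo threefolds $W_3,W_4,W_5$ have $h^{2,1}=5,2,0$ \cite{IP}.
\item[(d)] The varieties $W_4,W_5,M_4,M_5$ are rational \cite{IP}, and so are $X_{12},X_{14},X_{18}$ \cite{KP}. A quintic del Pezzo surface is rational over its field of definition \cite{SD}.
\end{enumerate}

\subsection{Notation}
We work over $\mathbb C$. A \emph{general} section is a general element of a space of sections generating the bundle. By Bertini's theorem its zero locus is smooth of the expected codimension, or empty, and the same holds on any fixed smooth subvariety.

The space $\PP(\mE)$ parametrizes lines in $\mE$, $\QQ^n$ is a smooth quadric, and $V_n$ is a vector space of dimension $n$. The tautological and quotient bundles on a Grassmannian are $\mU$ and $\mQ$. We pull them back from $\Gr(k,n)$ to $\Fl(1,k,n)$, where we set $\mR=\mU/\of(-1,0)$. On a product, a subscript indicates the factor. For $m<n$ we put
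\[
\Gamma_{m,n}=\mZ(\PP^m\times\PP^n,\mQ_1(0,1))=\PP_{\PP^m}(\of^{n-m}\oplus\of(-1))=\Bl_{\PP^{n-m-1}}\PP^n .
\]
Its hyperplane classes are $a$ (from $\PP^m$) and $h$, and its exceptional divisor has class $h-a$. One has $-K=ma+(n-m+1)h$, and $a^ih^{n-i}=1$ for $i\le m$. Note that
\begin{equation}\label{flags}
\Fl(1,2,n)=\mZ(\PP^{n-1}\times\Gr(2,n),\mQ_2(1,0)),\qquad
\mZ(\Fl(1,k,n),\mQ^{\oplus k-1})=\Gamma_{n-k,n-1}.
\end{equation}
The second locus consists of the flags whose $k$-plane contains $k-1$ given vectors. On it $\of(1,0)=\of(h)$ and $\of(0,1)=\of(a)$.

\section{A few preliminaries}\label{prelim}

\subsection{Transposition}
Let $\varphi\colon\mA\to\mB$ be a map of vector bundles on $M$. Denote by $\mK(\varphi)\subset\PP(\mA)$ the zero scheme of the induced section of $\mB(1)$, that is, the scheme of lines killed by $\varphi$. Brackets denote classes in the Grothendieck ring of varieties, and $\LL=[\mathbb A^1]$.

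\begin{lemma}\label{transp}
If $e=\operatorname{rk}\mA-\operatorname{rk}\mB\ge0$, then
$[\mK(\varphi)]=[M][\PP^{e-1}]+\LL^e[\mK(\varphi^t)]$, where $\PP^{-1}=\emptyset$.
\end{lemma}

\begin{proof}
Over the stratum where the cokernel has rank $c$, the two schemes are Zariski locally trivial with fibers $\PP^{e+c-1}$ and $\PP^{c-1}$. Now use $[\PP^{e+c-1}]=[\PP^{e-1}]+\LL^e[\PP^{c-1}]$.
\end{proof}

Polarizable rational Hodge structures form a semisimple category. Hence, for $X$ smooth and projective, either of $[X]$ and $\LL[X]$ determines the rational Hodge structures $H^i(X)$.

\subsection{Blow ups}
If a section $s$ of a bundle $\mE$ on a smooth variety $Y_0$ vanishes transversally along $\Sigma$, then
\begin{equation}\label{graph}
\{(y,l)\in\PP(\mE): s(y)\in l\}=\Bl_\Sigma Y_0 ,
\end{equation}
both sides having local equations $x_is_j=x_js_i$.

\begin{lemma}\label{strict}
Let $Y_0$ be a smooth projective fivefold, $\Sigma\subset Y_0$ a smooth subvariety whose components have dimension at most $2$, and $E$ the exceptional divisor of $Y=\Bl_\Sigma Y_0$. Let $D$ be a divisor on $Y_0$, and $X$ a general member of a base point free subsystem of $|D-E|$. Then $X=\Bl_\Sigma M$ for a smooth $M\in|D|$, and
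$c(N_{\Sigma/M})=c(N_{\Sigma/Y_0})/(1+D)$.
\end{lemma}

\begin{proof}
The equation of $X$ is a section of $I_\Sigma(D)$; let $M$ be its zero locus. On a fiber $\PP^{c-1}$ of $E\to\Sigma$ our system cuts a base point free, hence complete, system of hyperplanes. Containing the fiber is therefore $c\ge3>\dim\Sigma$ conditions, so $X$ contains no fiber. This says that the equation of $M$ has nonzero differential all along $\Sigma$. Thus $M$ is smooth and $X$ is its strict transform. The last formula comes from the normal bundle sequence.
\end{proof}

If $\Sigma$ is a surface and $-K_{Y_0}=2D$, then $-K_Y=2(D-E)$. So when $Y$ has torsion free Picard group, \emph{a half-anticanonical divisor automatically has class $D-E$}.

The blow up of $M$ along a smooth $\Sigma$ of codimension $c$ has class $[M]+(\LL+\dots+\LL^{c-1})[\Sigma]$, which gives its Hodge numbers. In particular, blowing up a curve or a rational surface in a fourfold preserves $h^{3,1}$, and adds $2$ or $10-K_\Sigma^2$ respectively to $h^{2,2}$. We also use the following standard formulae (see \cite[Lemma 3.2]{CR}, \cite[Lemma 3.8]{Cas}), in which $X=\Bl_\Sigma M$ is a fourfold and $k=-K_M|_\Sigma$. For a rational surface,
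\begin{equation}\label{surface}
\begin{aligned}
K_X^4&=K_M^4-3k^2+2kK_\Sigma-K_\Sigma^2+c_2(N_{\Sigma/M}),\\
\chi(-K_X)&=\chi(-K_M)-1-\tfrac12(k^2-kK_\Sigma).
\end{aligned}
\end{equation}
For a curve of genus $g$,
\begin{equation}\label{curve}
K_X^4=K_M^4-16\deg k+32(g-1),\qquad \chi(-K_X)=\chi(-K_M)-3\deg k+6(g-1).
\end{equation}

\subsection{Linear sections of scrolls}
Let $M$ be a smooth connected projective fourfold, $\mB$ a globally generated bundle of rank $r\geq1$, and $\varphi\colon\of^{r+1}\to\mB$ a general map. Set
\[
X(M,\mB)=\mK(\varphi)=\mZ(\PP^r\times M,\of(1)\boxtimes\mB),\qquad S=\mK(\varphi^t)\subset\PP(\mB^\vee).
\]
If $\xi$ is the tautological class on the $(r+3)$-fold $\PP(\mB^\vee)$, then $S$ is the intersection of $r+1$ general divisors of class $\xi$. So $S$ is a smooth surface, possibly empty. Put $D=-K_M-c_1(\mB)$.

\begin{lemma}\label{normal}
The surface $S$ embeds in $M$ with class $c_1(\mB)^2-c_2(\mB)$, one has $K_S=(\xi-D)|_S$, and $X=X(M,\mB)$ is the blow up of $M$ along $S$. Moreover
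\begin{equation}\label{numbers}
K_X^4=\sum_{i=0}^4\binom4i c_i(\mB)D^{4-i},\qquad
\chi(-K_X)=(r+1)\chi(D)-\chi(\mB^\vee(D)).
\end{equation}
\end{lemma}

\begin{proof}
Corank two occurs in codimension six, hence nowhere. So locally $\varphi=\mathrm{id}_{r-1}\oplus(f,g)$, with $S=\{f=g=0\}$ and $X=\{xf+yg=0\}\subset\PP^1\times M$. This is the blow up. The class of $S$ is the push-forward of $\xi^{r+1}$, and $K_S$ follows by adjunction from $K_{\PP(\mB^\vee)}=-r\xi-D$.

Let $t$ be the hyperplane class of $\PP^r$. Then $-K_X=t+D$, and $X$ has class $\sum c_i(\mB)t^{r-i}$. In the Koszul resolution of $\of_X(t+D)$, all terms but the first two are acyclic on $\PP^r$. This gives \eqref{numbers}.
\end{proof}

Suppose now that $\mB=\mB'\oplus\of(L)$, where $\mB'$ may be zero. The divisor $\PP(\mB'^\vee)$ has class $\xi-L$. It meets $S$ along a smooth curve $C$, possibly empty: the locus where $\of^{r+1}\to\mB'$ is not onto. Therefore
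\begin{equation}\label{canonical}
K_S\sim C+(L-D)|_S .
\end{equation}

\begin{proposition}\label{K3}
Assume that $H^1(\of_M)=0$, that $L$ is big, and that the class \eqref{canonical} is represented by $n\ge0$ disjoint smooth rational curves. Then $S$ is a K3 surface blown up at $n$ points. Hence $X(M,\mB)$ has the Hodge numbers of $M$, with $h^{1,1}$ and $h^{3,1}$ increased by $1$, $h^{2,2}$ increased by $20+n$, and $h^{2,1}$ unchanged.
\end{proposition}

\begin{proof}
The class $\xi$ is nef and relatively ample, so $\xi+L$ is big. As $\xi-L$ is effective, $\xi$ is big too. By Kawamata--Viehweg, $H^i(\of(-j\xi))=0$ for $j>0$ and $i\le r+2$. The Koszul complex of $S$ then gives $H^q(\of_S)=H^q(\of_M)$ for $q=0,1$, so $S$ is nonempty, connected and regular.

Each of the $n$ curves satisfies $-2=(K_S+C_i)C_i=2C_i^2$. Contracting them leaves a regular surface with trivial canonical class.
\end{proof}

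\subsection{What remains to be checked}
Every $\mF$ in Table \ref{list} is globally generated of rank $\dim G-4$. By adjunction $-K_X=\of(1,\dots,1)$, except that it is $\of(1,2)$ for $1,3,29,30$, $\of(2,1)$ for $2,4,6$, and $\of(1,1,2)$ for $41$. So $X$ is smooth, $-K_X$ is ample, and $h^0(-K_X)=\chi(-K_X)$. That $X$ is nonempty and connected will be clear from its description.

By Riemann--Roch, both $\chi(T_X)$ and $K_X^4-5\chi(-K_X)+27\chi(\of_X)-3\chi(\Omega_X^1)-\chi(\Omega_X^2)$ equal $4\chi(\of_X)+\frac1{12}(2c_1^4-5c_1^2c_2+5c_1c_3-2c_4)$; compare \cite{CCF}. For an FK3 fourfold this reads
\[
-\chi(T_X)=5h^0(-K_X)-K_X^4-3\rho+h^{2,1}+h^{2,2}-30 ,
\]
so the last column of Table \ref{list} follows from the other invariants.

The numbers $(\rho,h^{2,1},h^{2,2},K^4)$ separate all the families except the pairs $29,30$ and $39,52$. Families $30$ and $39$ map onto $\PP^1$, so they have a nonzero rational class of square zero in $H^2$. The other two have none, as we now check using the hyperplane classes of the factors.
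\begin{itemize}
\item In $29$, $a^2h^2=2$. If $x=pa+sh$ has $x^2=0$, then $x^2a^2=2s^2$ gives $s=0$, and $x^2h^2=0$ gives $p=0$.
\item In $52$, $a^2b^2=a^2h^2=1$ and $a^2bh=2$. If $x=pa+qb+sh$ has $x^2=0$, then $x^2a^2=q^2+4qs+s^2$ forces the rational numbers $q,s$ to vanish, and $x^2b^2=0$ gives $p=0$.
\end{itemize}
These computations also show that the hyperplane classes are independent, so they span $H^2$.

It remains to prove (2)--(6) and to compute the Hodge numbers, $K_X^4$ and $\chi(-K_X)$.

\section{FK3 from cubic fourfolds}\label{cubic}

In this section and the next, $Y$ is the fivefold obtained by omitting the last summand of $\mF$ in Table \ref{list}.

\subsection{Families 3, 4, 5, 7, 8, 9, 15}
We claim that $Y=\Bl_\Sigma\PP^5$. Each case is an instance of \eqref{graph}.
\begin{itemize}
\item[3, 4, 15.] The center $\Sigma$ is a plane, a line, or two disjoint planes.
\item[5.] The first summand says that $\mU_2$ is a hyperplane in $\mE=\of^2\oplus\of(-1)$. The second says that its annihilator contains a general section of $\mE^\vee(1)=\of(1)^2\oplus\of(2)$. So $\Sigma$ is a quadric surface.
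\item[8.] By \eqref{flags} we are on $\PP(\mE)$, for the same $\mE$. Since $\mR^\vee(1,1)=\mR(0,2)$, the tautological line contains a general section of $\mE(2)=\of(2)^2\oplus\of(1)$. So $\Sigma$ is a quartic del Pezzo surface.
\item[7.] Here $Y$ parametrizes the lines in the kernel of a skew $5\times5$ matrix of linear forms, which is nowhere zero. Split off locally an invertible $2\times2$ block. The remaining block acts by the cross product with a vector $s$, so the line must contain $s$. Thus $\Sigma$ is the rank two locus $\PP^5\cap\Gr(2,5)$, a quintic del Pezzo surface.
\item[9.] The plane $\mU_2^\perp\subset V_4^\vee$ contains two vectors $f_1,f_2$, linear on $\PP^5$ and never both zero. Where $f_1\ne0$, this says that the line $\mU_2^\perp/f_1$ contains $f_2$, and symmetrically. So $\Sigma$ is the rank one locus $\PP^5\cap(\PP^1\times\PP^3)$, a quartic scroll.
\end{itemize}
The divisor $X\subset Y$ has class $3h-E$. In $4$ this is because $E=h-a$; in the other cases $X$ is half-anticanonical. By Lemma \ref{strict}, $X$ is the blow up of a smooth cubic along $\Sigma$.

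\subsection{Families 1, 2, 6}
By \eqref{graph}, families $1$ and $2$ are blow ups of $X_3$ along linear sections, a cubic surface and a plane cubic.

In $6$, $X\subset\Gamma_{4,5}=\Bl_p\PP^5$ has class $3h-2E$ and equation $z_0q+c$, with $q$ and $c$ general of degrees $2$ and $3$ in the other variables. So it is the blow up of a one-nodal cubic at its node. It is also $X(\PP^4,\mQ\oplus\of(2))$, the blow up of $\PP^4$ along the sextic K3 surface $q=c=0$. Its invariants are computed from this description in Table \ref{scrolls}.

\subsection{Families 10 to 14, 16 and 17}
The first five are $X(M,\of(H))$, where $M$ belongs to family $1,2,3,6,4$ and $H=h,a,h,a,a$ respectively. So $X$ is the blow up of $M$ along the base locus $\Sigma$ of a general pencil, with $K_\Sigma=2H-k$ and $c_2(N)=H^4$. In $10$ and $12$, $\Sigma$ is a cubic surface blown up at the three points, or the one point, where it meets the first center. In $11$ and $14$ it is a cubic surface containing the first center. In $13$ it is a plane of $\PP^4$ blown up at its six points on the K3 surface.

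In $16$ and $17$, \eqref{graph} shows that $Y$ is the blow up of $Y_0=\Gamma_{4,5}$, respectively $\Gamma_{3,5}$, along $\Sigma=\mZ(Y_0,\of(a)^3)$. This is a Hirzebruch surface $\mathbb F_1$, respectively a plane. The new hyperplane class is $a-E$, so Lemma \ref{strict} applies with $D=2a+h$, respectively $a+2h$. Hence $X=\Bl_\Sigma M$, where $M$ is a smooth member of the linear system of family $6$, respectively $4$. In $16$ the quadric $q$ is general among those containing a line, so it is smooth and the cubic is one-nodal. In $17$ the cubic is general among those containing a plane, so it is smooth by family $3$.

\subsection{Invariants and rationality}
For $2$ and $4$ use \eqref{curve}. The input for \eqref{surface} is in Table \ref{centers}. For a rational surface in $X_3$, the normal sequence gives $c_2(N)=6h^2+3hK_\Sigma+2K_\Sigma^2-12$.

Family $6$ is rational, hence so are $13$ and $16$. In $7,9,15$ the equations are five linear conditions on $\PP^5$. The fibers of the projection to $\PP^4$, $\Gr(2,4)$, $\PP^2\times\PP^2$ are thus nonempty linear spaces, and this projection is birational.

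\begin{table}[ht]\small
\caption{Rational centers $\Sigma\subset M$. In family 15 two disjoint planes are blown up.}\label{centers}
\begin{tabular}{CCCCCC@{\qquad\quad}CCCCCC}\toprule
X&M&k^2&kK_\Sigma&K_\Sigma^2&c_2(N)&X&M&k^2&kK_\Sigma&K_\Sigma^2&c_2(N)\\\midrule
1&X_3&27&-9&3&3 &14&\text{C--4}&11&-7&3&0\\
3,15&X_3&9&-9&9&3 &16&\text{C--6}&5&-7&8&2\\
5&X_3&18&-12&8&4 &17&\text{C--4}&1&-3&9&4\\
7&X_3&45&-15&5&13 &18&X_{10}&24&-8&2&4\\
8&X_3&36&-12&4&8 &19&X_{10}&20&-10&5&5\\
9&X_3&36&-18&8&10 &20&X_{10}&16&-8&4&2\\
10&\text{C--1}&24&-6&0&3 &21&X_{10}&8&-8&8&2\\
11&\text{C--2}&3&-3&3&0 &22&X_{10}&4&-6&9&3\\
12&\text{C--3}&26&-8&2&3 &23&X_{10}&8&-8&8&3\\
13&\text{C--6}&19&-9&3&1 &&&&&&\\\bottomrule
\end{tabular}
\end{table}

\section{FK3 from GM fourfolds}\label{GM}

\subsection{Families 19, 21, 22, 23}
Let $Y_0$ be the hyperplane section of $\Gr(2,5)\simeq\Gr(3,5)$ given by $\mF$, or the quadric section in $21$. Again $Y=\Bl_\Sigma Y_0$ by \eqref{graph}.
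\begin{itemize}
\item[19.] The section lies in $\of(1)^3$, and $\Sigma$ is a quintic del Pezzo surface.
\item[21, 22.] The first summand is a map $V_5\to V_4$ with kernel $\langle v\rangle$. Its zero locus parametrizes the lines in $\mQ_2$ containing the image of $v$. The section $v$ of $\mQ_2$ vanishes on a $\PP^3$, so $\Sigma$ is a quadric in $21$ and a plane in $22$. In both cases $c(N_{\Sigma/Y_0})=1/(1-h)$.
\item[23.] The section is a two-form on $V_5$, viewed in $\wedge^2\mU^\vee=\mU(1)$. Its isotropic three-spaces contain its kernel and form a $\QQ^3$. So $\Sigma$ is a quadric, with $c(N_{\Sigma/Y_0})=(1+h)(1+h+h^2/2)$.
\end{itemize}
In $21$, $X$ has class $h-E$. In the other cases it is half-anticanonical, hence of class $2h-E$. Lemma \ref{strict} gives $X=\Bl_\Sigma X_{10}$ with $X_{10}$ smooth, and the entries of Table \ref{centers}.

\subsection{Families 18 and 20}
These are $X(X_{10},\mU^\vee)$ and, by \eqref{flags}, $X(X_{10},\mQ)$. Lemma \ref{normal} applies.

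In $20$ the center is $X_{10}\cap\Gr(2,4)$, a quartic del Pezzo surface of class $\sigma_{1,1}$ and self-intersection $2$.

In $18$ the center parametrizes the pairs $(l\subset U)$ with $U\in X_{10}$ and $l$ in a fixed $V_2$. It is a conic bundle over $\PP(V_2)$, hence rational. Its class is $\sigma_2$, so $h^2=6$ and $c_2(N)=4$. Finally $K_\Sigma=\xi-h$, with $\xi^2=0$ and $\xi h=2$.

\subsection{Rationality}
Family $19$ is fibered over $\PP^2$ in quintic del Pezzo surfaces. In $22$ and $23$, the general fiber over $\Gr(2,4)$, respectively $\PP^4$, is cut out by two linear equations in a plane. So these three families are rational.

\section{FK3 from K3 surfaces}\label{FK3}

Except for $31$ and $35$, each family is visibly of the form $X(M,\mB)$, after using \eqref{flags} for $27$, $32$ and $57$. One singles out a factor $\PP^r$ of $G$. The summands of $\mF$ not involving this factor define $M$, and the others form $\of(1)\boxtimes\mB$.

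In $31$ the first summand is a surjection $\theta\colon V_7\to\wedge^2V_4$, and it vanishes at $(x,y)$ when $\theta(y)\in x\wedge V_4$. So $y$ lies on the cone over $\Gr(2,4)$. The quadric equation misses the vertex and cuts out an $M_4$ which is a double cover of $\Gr(2,4)$. There the condition becomes $x\subset\mU$, so $X=X(M_4,\mQ\oplus\of(1))$.

In Tables \ref{pencils} and \ref{scrolls} the class $D$ is ample, so $-K_M=D+c_1(\mB)$ is ample. Each $M$ is built from the varieties of \S\ref{input}, projective spaces and quadrics by products, projective bundles and blow ups, apart from three cases treated in \S\ref{pen}. This gives the Hodge numbers of $M$, in particular $h^{3,1}(M)=0$. It also shows that $M$ is rational, unless $M=X_{16}$ or $\PP^1\times W_3$. All that is left is to find the divisor \eqref{canonical}.

\subsection{Pencils}\label{pen}
For the $19$ families of Table \ref{pencils}, $\mB=\of(L)$ and $-K_M=2L$. Here \eqref{canonical} is zero, so $S$ is a K3 surface of degree $d=L^4$. We have $\chi(L)-2=\chi(L|_S)=2+d/2$, and therefore
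\[
h^{2,2}(X)=b_4(M)+20,\qquad K_X^4=5d,\qquad h^0(-K_X)=d+7 .
\]
In $47,49,51$, $M$ is $\mK(\psi)$ for a general map $\psi\colon\of^4\to\of(1)^2$ on $\PP^3$, $\of^3\to\of(1)$ on $\QQ^3$, or $\of^3\to\of(2)$ on $\PP^3$. Then $\mK(\psi^t)$ consists of $j=4,2,8$ points. By Lemma \ref{transp}, $[M]=[\PP^3][\PP^1]+j\LL^2$. These $M$ are generically $\PP^1$-bundles, hence rational.

\begin{table}[ht]\small
\caption{Half-anticanonical pencils.}\label{pencils}
\begin{tabular}{CCCC@{\qquad\quad}CCCC}\toprule
X&M&b_4(M)&d&X&M&b_4(M)&d\\\midrule
24&X_{12}&12&12 &46&\Bl_{\text{line}}\QQ^4&4&26\\
25&X_{14}&8&14 &47&(1,1)^2\subset\PP^3\times\PP^3&6&20\\
26&X_{16}&4&16 &48&\PP_{\QQ^3}(\mU)&2&24\\
28&X_{18}&2&18 &49&(1,1)\subset\PP^2\times\QQ^3&4&20\\
30&\QQ^4&2&32 &51&(1,2)\subset\PP^2\times\PP^3&10&16\\
36&\PP^1\times W_3&2&12 &55&\PP_{\QQ^3}(\of\oplus\of(-1))&2&30\\
37&\PP^1\times W_4&2&16 &56&\PP^1\times\Gamma_{2,3}&4&28\\
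38&\PP^1\times W_5&2&20 &59&\PP^1\times\Fl(1,2,3)&4&24\\
39&\Bl_{\text{conic}}\QQ^4&4&22 &60&(\PP^1)^4&6&24\\
41&\PP^1\times\PP^3&2&32 &&&&\\\bottomrule
\end{tabular}
\end{table}

\subsection{The other families with $D=L$}
These form the upper part of Table \ref{scrolls}. Here $K_S\sim C$.
\begin{itemize}
\item In $6,27,31,32,50,53$, $\mB'$ is a tautological quotient of a trivial bundle of rank at most $r+1$. So $C=\emptyset$.
\item In $29,43,52$, $C$ is the zero locus of three sections of $\of(h)$, a copy of $\PP^1$.
\item In $34$, the four linear forms on $V_5$ have a common zero $v$, and $C=\{U\ni v\}$. This is a $\PP^3$ cut by two hyperplanes, so a line.
\item In $33$, the six sections in $V_4^\vee\oplus V_4$ are annihilated by a pencil of pairs $(v,f)\in V_4\oplus V_4^\vee$. The curve $C$ consists of the $U$ with $v\in U\subset\ker f$ for some such pair. Two members of the pencil satisfy $f(v)=0$, and each gives a line. As $C$ is smooth, the two lines are disjoint.
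\end{itemize}

\subsection{The families with $D=L-E$}
These form the lower part of Table \ref{scrolls}. Here $E=h-a$ is the exceptional divisor of $M$, and $K_S\sim C+(S\cap E)$. The curve $S\cap E$ is smooth by Bertini, and $C$ is empty except in $44$.
\begin{itemize}
\item In $40,42,58$, $E$ is a $\PP^1$-bundle over a surface, on which $L^2=8,4,4$. So $S\cap E$ consists of that many fibers.
\item In $44$, the image of $S$ in $\PP^4$ has degree $c_1^2-c_2=7$, so $S\cap E$ consists of seven fibers. The curve $C$ is a general line of $\PP^4$, disjoint from $E$.
\item In $57$, $E=\QQ^2\times\PP^1$. Two general quadrics on $\PP^1$ have no common zero, so $S\cap E=\emptyset$.
\item In $45$ and $54$, $E=\PP^2\times\PP^1$. In $45$, $S\cap E$ is the graph of a map $\PP^1\to\PP^2$ given by three quadrics. In $54$ the kernel of $\of^4\to\mB'$ is $\of\oplus\of(-a)$, so $S\cap E=\mZ(E,\of(0,2)\oplus\of(1,2))$ is a pair of disjoint lines.
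\end{itemize}

Thus Proposition \ref{K3} applies to every row of Table \ref{scrolls}. The last two columns display the terms of \eqref{numbers}. The Euler characteristics reduce to those of line bundles by the Euler sequence, except in $31$ to $34$. There $\chi(\mU(1))$ and $\chi(\mQ^\vee(1))$ keep their values on the Grassmannian, because $\mU,\mU(-1),\mQ^\vee,\mQ^\vee(-1)$ are acyclic. These values are $4,4$ on $\Gr(2,4)$ and $5,10$ on $\Gr(2,5)$.

\begin{table}[ht]\small
\caption{The fourfolds $X(M,\mB'\oplus\of(L))$. Here $P\subset\PP^2\times\PP^3$ is a $(1,1)$ divisor, a $\PP^2$-bundle over $\PP^2$, with hyperplane classes $a,h$. In 58, $b$ comes from $\PP^1$.}\label{scrolls}
\begin{tabular}{CCCCCCCC}\toprule
X&M&b_4(M)&\mB'&L&n&K_X^4&h^0(-K_X)\\\midrule
6&\PP^4&1&\mQ&2h&0&16+96+72+24+3&6\cdot15-41\\
27&M_4&8&\mQ_{\PP^6}&h&0&4+32+48+32+8&8\cdot7-24\\
31&M_4&8&\mQ_{\Gr(2,4)}&h&0&4+32+36+8&4\cdot7-5\\
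32&M_5&2&\mQ&h&0&5+40+48+16+1&5\cdot8-11\\
50&\Gamma_{3,4}&2&\mQ_{\PP^3}&a+h&0&15+88+60+16+1&5\cdot14-27\\
53&P&3&\mQ_{\PP^3}&a+h&0&10+64+54+16+1&5\cdot11-19\\
29&\PP^4&1&\of(h)&2h&1&16+96+48&3\cdot15-6\\
43&\Gamma_{2,4}&3&\of(h)&a+h&1&11+72+42&3\cdot12-4\\
52&P&3&\of(h)&a+h&1&10+64+36&3\cdot11-4\\
34&M_5&2&\mU^\vee&h&1&5+40+42+8&4\cdot8-6\\
33&\Gr(2,4)&2&\mU^\vee\oplus\mQ&h&2&2+24+48+24+2&6\cdot6-9\\\midrule
40&\Bl_{\QQ^2}\QQ^4&4&0&2h&8&10+64&2\cdot11\\
42&\Bl_{\PP^2}\QQ^4&3&0&2h&4&16+88&2\cdot14\\
58&\PP^1\times\Gamma_{1,3}&4&0&b+2h&4&16+88&2\cdot14\\
44&\Gamma_{1,4}&2&\of(h)&2h&8&5+48+36&3\cdot9-2\\
57&\mZ(\Gamma_{3,5},\of(2a))&4&0&2h&0&22+112&2\cdot17\\
45&\Gamma_{2,4}&3&\of(a)&2h&1&11+72+36&3\cdot12-5\\
54&\Gamma_{2,4}&3&\mQ_{\PP^2}&2h&2&11+72+42+8&4\cdot12-14\\\bottomrule
\end{tabular}
\end{table}

\subsection{Family 35}
Here $X\subset\QQ^4\times\QQ^3$, where $\QQ^3\subset\PP^4$ parametrizes the Lagrangian planes $U$ of a symplectic space $V_4$. Let $h,g$ be the hyperplane classes. The equations are $\alpha(x)\subset U$, for a general $\alpha\colon V_6\to V_4$, and a divisor of class $h+g$. The map $\alpha$ vanishes at two points of $\QQ^4$, over which the fibers of $X$ are smooth quadric surfaces.

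By \eqref{graph}, blowing up these surfaces in $X$, and these points in $\QQ^4$, gives
\[
\widetilde X=\{(p,x,U):(x,U)\in X,\ \alpha(x)\subset p\subset U\},\qquad
M=\{(p,x)\in\PP^3\times\QQ^4:\alpha(x)\subset p\}.
\]
The Lagrangian planes containing $p$ form the line $\PP(p\wedge p^\perp)\subset\QQ^3$, and this identifies $\PP^3$ with the variety of lines of $\QQ^3$. Hence $\widetilde X=X(M,\mB'\oplus\of(h))$, with $\mB'=\of^5/(p\wedge p^\perp)$.

Let $E=h-a$ be the exceptional divisor of $M$. Then $c_1(\mB')=2a$ and $-K_M=h+3a$, so $D=a$. As $C=\emptyset$, we get $K_S\sim S\cap E$. This curve parametrizes the lines in the two quadric surfaces, so it consists of four disjoint smooth rational curves. Proposition \ref{K3} applies with $n=4$, and gives $\rho(\widetilde X)=4$ and $h^{2,2}(\widetilde X)=28$. Therefore $X$ has $\rho=2$, $h^{2,1}=0$, $h^{3,1}=1$ and $h^{2,2}=24$.

Let $S^\circ\subset\QQ^4$ be the image of $S$, a K3 surface with two pairs of points identified. The map $X\to\QQ^4$ has a single exceptional divisor $F$. It lies over $S^\circ$ and has class $K_X+4h=3h-g$. For $m\ge4$ the class $mh-F$ is very ample, and its sections are those of $I_{S^\circ}(m)$. Taking $m$ large gives $X=\Bl_{S^\circ}\QQ^4$.

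Finally, on $\QQ^4\times\QQ^3$ we find $K_X^4=(h+g)^5(h^2+hg+g^2/2)=90$, and the Koszul complex gives $\chi(-K_X)=30-4-1=25$.

\section{Rogue Fano fourfolds}\label{rogue}

\subsection{Families 63 and 64}
Let $W=W_e$, with $e=4$ or $3$ respectively. Then $X\subset\PP_W(\of^2\oplus\of(-a))$ is a divisor of class $2h$. After completing squares its equation is $uv=qw^2$, with $q$ a general quadric on $W$. The map $(u:w)=(qw:v)$ is a morphism from $X$ to the Fano fourfold $M=\PP_W(\of\oplus\of(-a))$. Over the chart $(s:1)$ we have $X=\{sv=qw\}$, and over the other chart the map is an isomorphism. So $X$ is the blow up of $M$ along the K3 surface $s=q=0$. This description is known from \cite{CD,Secci} and is noted in \cite{BFMT}.

It gives the Hodge numbers, and the rationality of $63$. Moreover $K_X^4=2h(a+h)^4=30e$ and $\chi(-K_X)=2\chi(\of_W(1))+\chi(\of_W(2))=6e+7$.

\subsection{Family 61}
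In $61$ and $62$ the first summand of $\mF$ cuts out the Grassmann bundle $Z=\Gr(2,\mE)$ over $\PP^m$, for $m=2$ and $3$. Its fiber over $l$ parametrizes the planes $U\subset\mE_l=V_3\oplus l$, where $V_3$ is fixed.

Let $m=2$, so that $\PP(\mE)=\Gamma_{2,5}$. The remaining equation is an element $\beta$ of
\[
H^0(\Gr(2,6),\mU^\vee(1))=H^0(\Fl(1,2,6),\of(1,1))=H^0(\PP^5,\mQ^\vee(2)).
\]
Let $I$ be the variety of flags $u\subset U\subset\mE_l$ on which $\beta$ vanishes. Forgetting $u$, we see that $I=\mK(\mU\to\of(1))$ over $Z$. Forgetting $U$, we see that $I=\mK(\mE/u\to\of(2h))$ over $\Gamma_{2,5}$. Lemma \ref{transp}, used twice, gives
\[
[Z]+\LL[X]=[I]=[\Gamma_{2,5}][\PP^1]+\LL^2[T],\qquad T=\mZ(\Gamma_{2,5},(\mE/u)^\vee(2h)).
\]
Since $[\PP^3][\PP^1]-[\Gr(2,4)]=\LL+\LL^3$, this becomes
\begin{equation}\label{61}
\LL[X]=\LL\big((1+\LL^2)[\PP^2]+\LL[T]\big).
\end{equation}

The bundle defining $T$ is a quotient of the globally generated bundle $\mQ^\vee(2)$, so $T$ is a smooth surface. By adjunction $K_T=(a+5h)-(2a+4h)=E|_T$. On $E=\PP^2\times\PP(V_3)$ the bundle is $\Omega_{\PP(V_3)}(3)\oplus\of(1,2)$, and $c_2(\Omega_{\PP^2}(3))=3$. So $T\cap E$ consists of three disjoint lines, which are $(-1)$-curves.

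The map $T\to\PP^5$ contracts these lines to three distinct points and embeds their complement. Its image is cut out by the three quadrics $\beta_u(V_3)=0$. This complete intersection is connected and has at worst isolated singularities, so it is normal. By Zariski's main theorem it is the blow down of $T$, hence a smooth octic K3 surface. Now \eqref{61} gives the Hodge structures of $X$. In particular $X$ is connected, with $\rho=2$, $h^{2,1}=0$, $h^{3,1}=1$ and $h^{2,2}=25$.

The general fiber of $X\to\PP^2$ is $\mZ(\Gr(2,4),\mU^\vee(1))$, a quintic del Pezzo surface, so $X$ is rational.

\subsection{Family 62}
Here $m=3$, $l\subset V_4$, and $U$ is isotropic for two fixed two-forms and a third one depending linearly on $l$. Write these as a linear family $\omega_y$, $y\in V_2\oplus V_4$, of two-forms on $V_3\oplus V_4$. The condition is that $\omega_y|_U=0$ for all $y\in V_2\oplus l$.

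The section $U\to l$ of $\mU^\vee(-a)$ vanishes on $X$ along $\mZ(\PP^3\times\Gr(2,V_3),\of(0,1)^2\oplus\of(1,1))$, a plane. As in \cite{BFMT} we blow up this plane. By \eqref{graph} the result is $\widetilde X=\{(l,u,U):(l,U)\in X,\ u\subset U\cap V_3\}$, with $u$ a line. Over $\PP^3\times\PP(V_3)$ this is $\mK(\varphi)$, for the map of rank three bundles
\[
\varphi\colon \mE/u\longrightarrow(V_2\oplus l)^\vee\otimes u^\vee
\]
induced by $\omega$. The transposed variety is
\[
\mK(\varphi^t)=\{(l,u,y):y\subset V_2\oplus l,\quad \omega_y(u,V_3)=0,\quad \omega_y(u,l)=0\}.
\]
The second condition says that $u$ contains $\omega_y|_{V_3}\in\wedge^2V_3^\vee\simeq V_3$. By \eqref{graph}, the first two conditions define the blow up of $\PP^5=\PP(V_2\oplus V_4)$ along the line $\ell=\PP(V_2)$ and the disjoint plane $\Pi=\{\omega_y|_{V_3}=0\}$. The third involves only the component of $\omega$ in $V_3^\vee\otimes V_4^\vee$. It is thus a general trilinear form in $(l,u,y)$, of class $3h-E_\ell-E_\Pi$.

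By Lemma \ref{strict}, $\mK(\varphi^t)=\Bl_{\ell\sqcup\Pi}X_3$ for a smooth cubic $X_3$. Lemma \ref{transp} with $e=0$ now gives, after cancelling $\LL[\PP^2]$,
\[
[X]=[\Bl_\ell X_3].
\]
So $X$ is connected and has the stated Hodge structures. The irreducible fourfolds $\mK(\varphi)$ and $\mK(\varphi^t)$ are piecewise isomorphic, by the proof of Lemma \ref{transp}, hence birational.

\subsection{The last invariants}
The variety $Z$ is a divisor of class $2H-a$ in $\PP(\wedge^2\mE)=\PP(\of^3\oplus\of(-a)^3)$, where $H$ is the Pl\"ucker class and $H^{5+j}a^{m-j}=\binom{j+2}2$. In $61$ the class of $X$ in $Z$ is $c_2(\mU^\vee)+2H^2$, and $c_2(\mU^\vee)$ is represented by $\PP(\of\oplus\of(-a)^2)$, of class $H^2(H-a)$ in $\PP(\wedge^2\mE)$. So for $61$ and $62$ the degree $K_X^4$ is
\[
H^2(5H-3a)(H+a)^4=99\qquad\text{and}\qquad H^2(2H-a)(H+a)^5=129.
\]
Next, $\chi(\of_Z(H+a))=3(m+1)+3\binom{m+2}2$. Discarding the Koszul terms which are acyclic on the fibers of $Z\to\PP^m$, we get $\chi(-K_X)=27$ for $61$ and $42-8-1=33$ for $62$. This completes the proof of Theorem \ref{main}. \qed

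\begin{rmk}
For R--61, a K3 surface blown up at three points was expected in \cite{BFMT} at the level of derived categories, and \eqref{61} proves the Hodge-theoretic counterpart. The birationality of R--62 to a cubic containing a plane was first proved in \cite{nodal}, by hyperbolic reduction of quadric bundles.
\end{rmk}

\appendix

\section{Semiorthogonal decompositions}

By Orlov's theorem \cite{Orlov}, the blow up of a smooth $M$ along a smooth $\Sigma$ of codimension $c$ has a semiorthogonal decomposition into $\Db(M)$ and $c-1$ copies of $\Db(\Sigma)$.

So in Sections \ref{cubic} and \ref{GM} one starts from $\Db(X_3)$, $\Db(X_{10})$ or the derived category of C--6. One then adds $12-K_\Sigma^2$ exceptional objects for each rational surface, four for a line, and two copies of $\Db(\Sigma)$ for a plane cubic. For C--6, R--63, R--64 and the families of Section \ref{FK3} other than K3--35, the components are $\Db(M)$, the derived category of a K3 surface, and $n$ exceptional objects, where $n$ is the number of blown up points on the center.

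\section{Tables}

We abbreviate $\of(0,1,2)$ to $(012)$, a direct sum to $+$, and $\mE^{\oplus2}$ to $2\mE$. A flag manifold contributes two digits. The pairs $(G,\mF)$ are those of \cite{BFMT}, and the four blocks are the groups C, GM, K3 and R.

{\small
\begin{longtable}{CCCCCCCC}
\caption{The $64$ families.}\label{list}\\\toprule
&G&\mF&\rho&h^{2,2}&h^0(-K)&K^4&-\chi(T_X)\\\midrule\endfirsthead
\toprule
&G&\mF&\rho&h^{2,2}&h^0(-K)&K^4&-\chi(T_X)\\\midrule\endhead
1&\PP^1\times\PP^5&(03)+(11)&2&28&36&144&28\\
2&\PP^2\times\PP^5&\mQ_1(01)+(03)&2&23&28&99&29\\
3&\PP^2\times\PP^5&\mQ_1(01)+(12)&2&22&45&192&19\\
4&\PP^3\times\PP^5&\mQ_1(01)+(12)&2&23&40&163&24\\
5&\PP^5\times\Gr(2,8)&\mQ_1\otimes\mU_2^\vee+\mU_2^\vee(10)+(11)&2&23&39&161&21\\
6&\PP^4\times\PP^5&\mQ_1(01)+(21)&2&21&49&211&19\\
7&\PP^4\times\PP^5&(\wedge^3\mQ_1)(01)+(11)&2&26&24&86&24\\
8&\Fl(1,3,8)&2\mQ+\mR^\vee(11)+(11)&2&27&30&115&26\\
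9&\PP^5\times\Gr(2,4)&2\,\mU_2^\vee(10)+(11)&2&23&27&101&21\\
10&(\PP^1)^2\times\PP^5&(003)+(011)+(101)&3&38&20&63&36\\
11&\PP^1\times\PP^2\times\PP^5&\mQ_2(001)+(003)+(110)&3&30&24&81&31\\
12&\PP^1\times\PP^2\times\PP^5&\mQ_2(001)+(012)+(101)&3&30&27&99&27\\
13&\PP^1\times\Fl(1,2,6)&\mQ_2+(012)+(101)&3&28&34&134&25\\
14&\PP^1\times\PP^3\times\PP^5&\mQ_2(001)+(012)+(110)&3&30&30&113&28\\
15&(\PP^2)^2\times\PP^5&\mQ_1(001)+\mQ_2(001)+(111)&3&23&35&141&18\\
16&\PP^2\times\PP^4\times\PP^5&\mQ_1(010)+\mQ_2(001)+(111)&3&23&42&176&18\\
17&\PP^2\times\PP^3\times\PP^5&\mQ_1(010)+\mQ_2(001)+(102)&3&24&37&149&21\\\midrule
18&\PP^2\times\Gr(2,5)&\mU_2^\vee(10)+(01)+(02)&2&30&22&74&30\\
19&\PP^2\times\Gr(2,5)&\mQ_1(01)+(01)+(11)&2&27&23&80&26\\
20&\Fl(1,2,5)&(10)+(01)+(02)&2&28&26&94&28\\
21&\Gr(2,4)\times\Gr(2,5)&\mQ_1\otimes\mU_2^\vee+(02)+(10)&2&24&30&114&24\\
22&\Gr(2,4)\times\Gr(2,5)&\mQ_1\otimes\mU_2^\vee+(01)+(11)&2&23&33&130&22\\
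23&\Fl(1,3,5)&\mR(01)+(01)+(11)&2&24&30&115&23\\\midrule
24&\PP^1\times\Gr(2,5)&\mU_2^\vee(01)+(11)&2&32&19&60&31\\
25&\PP^1\times\Gr(2,6)&4(01)+(11)&2&28&21&70&27\\
26&\PP^1\times\Gr(3,6)&\wedge^2\mU_2^\vee+2(01)+(11)&2&24&23&80&23\\
27&\Fl(1,2,8)&\mQ+2(02)+(11)&2&28&32&124&28\\
28&\PP^1\times\Gr(2,7)&\mQ_2^\vee(01)+(01)+(11)&2&22&25&90&21\\
29&\PP^2\times\PP^4&(11)+(12)&2&22&39&160&21\\
30&\PP^1\times\Gr(2,4)&(12)&2&22&39&160&21\\
31&\PP^3\times\PP^6&(\wedge^2\mQ_1)(01)+(02)+(11)&2&28&23&80&27\\
32&\Fl(1,2,5)&2(01)+(11)&2&22&29&110&21\\
33&\PP^5\times\Gr(2,4)&\mU_2^\vee(10)+\mQ_2(10)+(11)&2&24&27&100&23\\
34&\PP^3\times\Gr(2,5)&2(01)+\mU_2^\vee(10)+(11)&2&23&26&95&22\\
35&\Gr(2,4)^2&(01)+\mU_2^\vee(10)+(11)&2&24&25&90&23\\
36&(\PP^1)^2\times\PP^4&(003)+(111)&3&22&19&60&23\\
37&(\PP^1)^2\times\PP^5&2(002)+(111)&3&22&23&80&20\\
38&(\PP^1)^2\times\Gr(2,5)&3(001)+(111)&3&22&27&100&18\\
39&\PP^1\times\PP^2\times\Gr(2,4)&\mQ_2(001)+(111)&3&24&29&110&20\\
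40&(\PP^1)^2\times\PP^5&(002)+(011)+(102)&3&32&22&74&29\\
41&(\PP^1)^2\times\PP^3&(112)&3&22&39&160&18\\
42&\PP^1\times\PP^2\times\Gr(2,4)&\mQ_3(010)+(102)&3&27&28&104&24\\
43&(\PP^2)^2\times\PP^4&\mQ_2(001)+(101)+(111)&3&24&32&125&20\\
44&\PP^1\times\PP^2\times\PP^4&(101)+(011)+(012)&3&30&25&89&27\\
45&(\PP^2)^2\times\PP^4&\mQ_1(001)+(110)+(012)&3&24&31&119&21\\
46&\PP^1\times\PP^3\times\PP^5&\mQ_2(001)+(011)+(111)&3&24&33&130&20\\
47&\PP^1\times(\PP^3)^2&2(011)+(111)&3&26&27&100&22\\
48&\PP^1\times\Fl(1,2,4)&(001)+(111)&3&22&31&120&18\\
49&\PP^1\times\PP^2\times\PP^4&(002)+(011)+(111)&3&24&27&100&20\\
50&\PP^3\times(\PP^4)^2&\mQ_1(010)+\mQ_1(001)+(111)&3&22&43&180&18\\
51&\PP^1\times\PP^2\times\PP^3&(012)+(111)&3&30&23&80&26\\
52&(\PP^2)^2\times\PP^3&(011)+(101)+(111)&3&24&29&110&20\\
53&\PP^2\times\PP^3\times\PP^4&(110)+\mQ_2(001)+(111)&3&23&36&145&19\\
54&\PP^2\times\PP^3\times\PP^4&\mQ_1(001)+\mQ_1(010)+(012)&3&25&34&133&23\\
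55&\PP^1\times\PP^4\times\PP^5&\mQ_2(001)+(020)+(111)&3&22&37&150&18\\
56&(\PP^1)^2\times\PP^2\times\PP^3&\mQ_3(0001)+(1111)&4&24&35&140&17\\
57&\PP^1\times\Fl(1,3,6)&2\mQ_2+(002)+(120)&4&24&34&134&18\\
58&(\PP^1)^3\times\PP^3&(0011)+(1102)&4&28&28&104&22\\
59&(\PP^1)^2\times(\PP^2)^2&(0011)+(1111)&4&24&31&120&17\\
60&(\PP^1)^5&(11111)&5&26&31&120&16\\\midrule
61&\PP^2\times\Gr(2,6)&\mQ_1\otimes\mU_2^\vee+\mU_2^\vee(01)&2&25&27&99&25\\
62&\PP^3\times\Gr(2,7)&\mQ_1\otimes\mU_2^\vee+2(01)+(11)&2&23&33&129&23\\
63&\PP^5\times\PP^7&\mQ_1(01)+2(20)+(02)&3&22&31&120&20\\
64&\PP^4\times\PP^6&\mQ_1(01)+(30)+(02)&3&22&25&90&23\\\bottomrule
\end{longtable}}

\begin{thebibliography}{99}
\bibitem{nodal} M. Bernardara, E. Fatighenti, G. Kapustka, M. Kapustka, L. Manivel, G. Mongardi, F. Tanturri, \emph{Even nodal surfaces of K3 type}, arXiv:2402.08528.
\bibitem{BFMT} M. Bernardara, E. Fatighenti, L. Manivel, F. Tanturri, \emph{Fano fourfolds of K3 type}, arXiv:2111.13030.
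\bibitem{Cas} C. Casagrande, \emph{Fano 4-folds, flips, and blow-ups of points}, J. Algebra 483 (2017).
\bibitem{CCF} C. Casagrande, G. Codogni, A. Fanelli, \emph{The blow-up of $\PP^4$ at 8 points and its Fano model, via vector bundles on a del Pezzo surface}, Rev. Mat. Complut. 32 (2019).
\bibitem{CD} C. Casagrande, S. Druel, \emph{Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds}, Int. Math. Res. Not. (2015).
\bibitem{CR} C. Casagrande, E. A. Romano, \emph{Classification of Fano 4-folds with Lefschetz defect 3 and Picard number 5}, J. Pure Appl. Algebra 226 (2022).
\bibitem{DIM} O. Debarre, A. Iliev, L. Manivel, \emph{Special prime Fano fourfolds of degree 10 and index 2}, in Recent Advances in Algebraic Geometry, Cambridge Univ. Press, 2015.
\bibitem{FM} E. Fatighenti, G. Mongardi, \emph{Fano varieties of K3-type and IHS manifolds}, Int. Math. Res. Not. (2021).
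\bibitem{FTT} E. Fatighenti, F. Tanturri, F. Tufo, \emph{On the geometry of some quiver zero loci Fano fourfolds}, arXiv:2406.04389.
\bibitem{IM} A. Iliev, L. Manivel, \emph{Fano manifolds of Calabi--Yau type}, arXiv:1102.3623.
\bibitem{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem{Jiang} Q. Jiang, \emph{On the Chow theory of projectivizations}, arXiv:1910.06730.
\bibitem{JL} Q. Jiang, N. C. Leung, \emph{Derived category of projectivizations and flops}, arXiv:1811.12525.
\bibitem{KuzHyp} A. Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. 70 (2006).
\bibitem{KuzGr} A. Kuznetsov, \emph{Homological projective duality for Grassmannians of lines}, arXiv:math/0610957.
\bibitem{KuzPic} A. Kuznetsov, \emph{On K\"uchle varieties with Picard number greater than 1}, Izv. Math. 79 (2015).
\bibitem{KP} A. Kuznetsov, Yu. Prokhorov, \emph{Rationality of Mukai varieties over non-closed fields}, arXiv:2003.10761.
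\bibitem{Mukai} S. Mukai, \emph{Biregular classification of Fano 3-folds and Fano manifolds of coindex 3}, Proc. Natl. Acad. Sci. USA 86 (1989).
\bibitem{Orlov} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. 41 (1993).
\bibitem{Reid} M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.
\bibitem{Secci} S. A. Secci, \emph{Fano 4-folds having a prime divisor of Picard number 1}, arXiv:2103.16140.
\bibitem{SD} H. P. F. Swinnerton-Dyer, \emph{Rational points on del Pezzo surfaces of degree 5}, in Algebraic Geometry (Oslo 1970), Wolters-Noordhoff, 1972.
\end{thebibliography}

\end{document}
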